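\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\head}[1]{\medskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vac}{|0\rangle}
\newcommand{\ex}{|\psi_{\mathrm{ex}}\rangle}
\newcommand{\ap}{|\psi_{\mathrm{ap}}\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fn}[1]{\|#1\|_{\mathrm{f}}}
\newcommand{\Xr}{X^{\mathrm{r}}}
\newcommand{\Xs}{X^{\mathrm{s}}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ch}{\mathrm{ch}}

\title{\Large A Short Proof of the Second-order Approximation\\ for Bosons with Short-range Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

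\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Kuz on coherent states of bosons with pair potential $N^{3\beta-1}v(N^\beta\cdot)$. For $0<\beta<1/2$, the distance in Fock space between the exact evolution and the mean field corrected by pair excitations is at most $C(1+t)N^{\beta-1/2}$, which improves slightly on the original bound. The proof factorizes the error term instead of expanding it. One linear change of variables then reduces the main estimate to Kato's smoothing inequality for two free particles.
\end{abstract}

\head{1. Introduction}

In a Bose--Einstein condensate almost all particles share one wave function. After the gas is released from its trap, this wave function evolves by a nonlinear Schr\"odinger equation, while collisions scatter a few particles out of the condensate in pairs. A standard model for this process is the $N$-body equation
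\[
\frac1i\partial_t\psi_N=\Big(\sum_{j=1}^N\Delta_{x_j}-\frac1N\sum_{j<l}v_N(x_j-x_l)\Big)\psi_N,\qquad v_N(x):=N^{3\beta}v(N^\beta x).
\]
Throughout, $v\in L^1(\R^3)\cap L^\infty(\R^3)$ is even and nonnegative.

The mean field alone describes the marginals of $\psi_N$ as $N\to\infty$; see for instance \cite{ESY,RS}. An approximation in norm must include the pairs. For $\beta=0$ such approximations go back to Hepp \cite{Hepp} and Ginibre and Velo \cite{GV79}. We use the one introduced by Grillakis, Machedon and Margetis \cite{GMM1,GMM2}. It was justified with errors polynomial in time by Grillakis and Machedon \cite{GM} for $\beta<1/3$, and by Kuz \cite{Kuz} for $\beta<1/2$. Larger values of $\beta$ are treated with modified effective equations in \cite{GM2,BCS}.

For $\beta>1/3$ the range of the potential is shorter than the distance between particles, and the neglected part of the Hamiltonian is no longer small in norm. This note gives a simpler way to overcome that difficulty.

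\head{2. Earlier Results and Outline of the Proof}

Let $\F=\bigoplus_{n\ge0}L^2_{\mathrm s}(\R^{3n})$ be the symmetric Fock space, with vacuum $\vac$, number operator $\mathcal N$, and annihilation and creation operators satisfying $[a_x,a_y^*]=\delta(x-y)$. We write $\F_{\le n}$ for the subspace with at most $n$ particles. Operators on $L^2(\R^3)$ are identified with their kernels, products of kernels are compositions, and a bar denotes complex conjugation of the kernel. Put
\begin{align*}
\mathcal H&:=\int a_x^*\Delta_xa_x\dd x-\frac1{2N}\int v_N(x-y)a_x^*a_y^*a_xa_y\dd x\dd y,\\
\mathcal A(\phi)&:=\int\{\bar\phi(x)a_x-\phi(x)a_x^*\}\dd x,\qquad
\mathcal B(k):=\frac12\int\{\bar k(x,y)a_xa_y-k(x,y)a_x^*a_y^*\}\dd x\dd y .
\end{align*}
The mean field solves the Hartree equation
\begin{equation}\label{hartree}
(i\partial_t+\Delta)\phi=(v_N*|\phi|^2)\phi,\qquad\phi(0)=\phi_0 .
\end{equation}
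It determines the time-dependent kernels
\[
Q(x,y):=(v_N*|\phi|^2)(x)\delta(x-y)+v_N(x-y)\phi(x)\bar\phi(y),\qquad m(x,y):=-v_N(x-y)\phi(x)\phi(y).
\]
With $h:=-\Delta+Q$, the symmetric pair excitation function $k$ is determined by $k(0)=0$ and
\begin{equation}\label{pair}
\begin{aligned}
\tfrac1i\partial_t\,\sh(2k)+h\,\sh(2k)+\sh(2k)\,\bar h&=m\,\ch(2k)+\overline{\ch(2k)}\,m,\\
\tfrac1i\partial_t\,\overline{\ch(2k)}+[h,\overline{\ch(2k)}]&=m\,\overline{\sh(2k)}-\sh(2k)\,\bar m,
\end{aligned}
\end{equation}
where $\sh(k)=k+k\bar kk/3!+\cdots$ and $\ch(k)=1+\bar kk/2!+\cdots$. The states to be compared are
\[
\ex:=e^{it\mathcal H}e^{-\sqrt N\mathcal A(\phi_0)}\vac,\qquad
\ap:=e^{iN\chi(t)}e^{-\sqrt N\mathcal A(\phi)}e^{-\mathcal B(k)}\vac,
\]
with the real phase $\chi$ recalled below.

\begin{theorem}[Kuz \cite{Kuz}]\label{kuz}
Let $\phi_0\in W^{l,1}(\R^3)$ with $l\ge6$, and suppose that $(\partial_t\sh(2k))(0)$ is sufficiently regular. For $0<\epsilon<1/2$, integers $j\ge1$ and $t\ge1$,
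\begin{equation}\label{kuzest}
\big\|\ex-\ap\big\|\lesssim_{\epsilon,j}t^{\frac{j+3}2}\log^6(1+t)\cdot
\begin{cases}
N^{-\frac12+\beta(1+\epsilon)},&\frac13\le\beta<\frac{2j}{1-2\epsilon+4j},\\[1mm]
N^{\frac{-3+7\beta}2+(j-1)(-1+2\beta)},&\frac{2j}{1-2\epsilon+4j}\le\beta<\frac{1+2j}{3+4j}.
\end{cases}
\end{equation}
\end{theorem}

From now on $\beta$ lies in a compact interval $I\subset(0,1/2)$. Implicit constants depend only on $v$, $I$, an upper bound for $\|\phi_0\|_{L^1}+\|\phi_0\|_{H^2}$, and any parameters shown as subscripts. We prove the following.

\begin{theorem}\label{main}
Let $\phi_0\in L^1(\R^3)\cap H^2(\R^3)$, $N\geq1$ and $\kappa:=N^{\beta-1/2}$. Then
\begin{equation}\label{mainest}
\big\|\ex-\ap\big\|\lesssim\kappa\qquad\text{for }0\le t\le1/\kappa .
\end{equation}
Consequently $\big\|\ex-\ap\big\|\lesssim(1+t)N^{\beta-1/2}$ for all $t\ge0$.
\end{theorem}

\noindent\textbf{Remarks.}
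\begin{itemize}
\item[(i)] Theorem \ref{main} implies Theorem \ref{kuz}, without the assumption on $\partial_t\sh(2k)$. Indeed $W^{6,1}\subset L^1\cap H^2$, and both ranges of $\beta$ lie in an interval $I$ determined by $\epsilon$ and $j$. The first exponent of $N$ in \eqref{kuzest} exceeds $\beta-1/2$. The second exponent minus the first is $\beta(1-2\epsilon+4j)/2-j$, which is nonnegative in the second range. (For $\epsilon\ge1/2$ the first power of $N$ is at least $1$, so that bound is trivial.)

\item[(ii)] The condition $t\ge1$ is not written in \cite{Kuz}. Any condition $t\ge t_0>0$ would do, but one is needed, since the right side of \eqref{kuzest} is $O(t^8)$ as $t\to0$. In the notation below, two iterations of Duhamel's formula show that $\U\vac$ has one-particle component $-\frac12t^2N^{-1/2}(v_N^2*|\phi_0|^2)\phi_0+o(t^2)$, whereas $\U_2\vac$ has none.

\item[(iii)] Nam and Napi\'orkowski \cite{NN} treat $\beta<1/2$ in the $N$-particle setting by kinetic energy estimates, and note that their method also simplifies \cite{Kuz}. Their rate for the norm is $N^{(2\beta-1+\epsilon)/4}$, roughly $\kappa^{1/2}$, which is weaker than \eqref{kuzest} for large $j$. For $v\in C_c^\infty$, Chong \cite{Chong} already removed the assumption on $\partial_t\sh(2k)$ and improved the time dependence, with rate $N^{-1/2+\beta(1+\epsilon)}$. For $\beta=0$, Nam, Rademacher and Soffer \cite{NRS} obtain a bound uniform in time from dispersive estimates for the quadratic evolution.
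\end{itemize}

We start from the same algebraic identities as \cite{Kuz}; they are derived in Section 2 of \cite{GM}. Let $\mu_0:=\frac12\int(v_N*|\phi|^2)|\phi|^2\dd x$. The unitary operators
\[
\U(t):=e^{-iN\int_0^t\mu_0}\,e^{\sqrt N\mathcal A(\phi(t))}e^{it\mathcal H}e^{-\sqrt N\mathcal A(\phi_0)}
\]
satisfy $i\partial_t\U=(\mathcal H_2+\mathcal R)\U$, where
\begin{align*}
\mathcal H_2&:=\int\big\{h(x,y)a_x^*a_y-\tfrac12m(x,y)a_x^*a_y^*-\tfrac12\bar m(x,y)a_xa_y\big\}\dd x\dd y,\\
\mathcal R&:=\int v_N(x-y)\Big\{\frac{\phi(y)a_x^*a_y^*a_x+\bar\phi(y)a_x^*a_xa_y}{\sqrt N}+\frac{a_x^*a_y^*a_xa_y}{2N}\Big\}\dd x\dd y .
\end{align*}
Let $\U_2$ be the unitary solution of $i\partial_t\U_2=\mathcal H_2\U_2$ with $\U_2(0)=1$, constructed in \cite{GV79}. The system \eqref{pair} is the condition that
\[
\tfrac1i\partial_t\big(e^{\mathcal B(k)}\U_2\big)=\Big(\mu_1(t)+\int L(t,x,y)a_x^*a_y\dd x\dd y\Big)e^{\mathcal B(k)}\U_2
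\]
with $\mu_1$ real and $L$ self-adjoint. The phase is $\chi=\int_0^t(\mu_0+\mu_1/N)$; a second convention is covered at the end of Section 4. Hence $\U_2\vac=e^{i\int_0^t\mu_1}e^{-\mathcal B(k)}\vac$, and
\begin{equation}\label{reduce}
\big\|\ex-\ap\big\|=\big\|\V\vac-\vac\big\|,\qquad\V:=\U_2^*\U,\qquad i\partial_t\V=\W\V,\qquad\W:=\U_2^*\mathcal R\,\U_2 .
\end{equation}
These equations have their usual meaning. For fixed $N$ the potential is bounded and $m\in L^2(\R^6)$. The operators $\U$, $\U_2$ and their adjoints preserve $\bigcap_pD(\mathcal N^p)$, and their equations hold strongly on this space once the free evolution, which cancels in $\V$, is factored out. The function $k$ plays no further role.

Put $b_x(t):=\U_2(t)^*a_x\U_2(t)$ and $\theta(x,y):=v_N(x-y)^{1/2}$. Define operators from $\F$ to $L^2(\R^6;\F)$ by
\[
(X(t)\xi)(x,y):=(2N)^{-1/2}\theta(x,y)\,b_xb_y\xi,\qquad(Y(t)\xi)(x,y):=\sqrt2\,\theta(x,y)\phi(y)\,b_x\xi .
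\]
The definition of $\mathcal R$ then reads
\begin{equation}\label{factor}
\boxed{\ \W=X^*X+X^*Y+Y^*X.\ }
\end{equation}

The proof in \cite{Kuz} expands the error operator into twenty-six terms and their adjoints. It bounds them using $H^{3/2}$ and $H^2$ estimates for $\sh(2k)$ and its time derivative, elliptic estimates and endpoint Strichartz estimates. With \eqref{factor} there is only one singular operator to estimate, namely $X$, and no derivatives of the pair excitations are needed. In Section 3 we subtract an explicit term from $b$ so that the rest solves the free equation with integrable forcing. In Section 4 we deduce that $X$ has size $\kappa$ in $L^2(\mathrm dt)$. In Section 5 we insert this into finitely many terms of the Dyson expansion of $\V$.

Each ingredient has a precedent. Factorization combined with $L^2(\mathrm dt)$ bounds is Kato's method of smooth perturbations \cite{Kato}, applied to several particles in \cite{IO}. The subtraction is a normal form transformation. It corresponds to the integration by parts in time in \cite{GM} and to the removal of correlations in \cite{BDS,BCS}. Expansions around a quadratic evolution appear in \cite{GV80,BPPS}. The use of dispersion in the variable $x-y$, together with a finite iteration to reach every $\beta<1/2$, comes from \cite{Kuz}, where the choice of variable is credited to \cite{CH}.

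\head{3. A priori estimates for the quadratic evolution}

By a \emph{field} we mean a family $Z=pa+qa^*$, that is,
\[
Z_x=\int\{p(x,z)a_z+q(x,z)a_z^*\}\dd z,\qquad\text{with}\quad\fn Z:=\|p\|_\op+\|q\|_\HS<\infty .
\]
The symbol $\|\cdot\|$ denotes the norm of $\F$, $L^2(\R^3;\F)$ or $L^2(\R^6;\F)$, as appropriate. For $\xi\in\F_{\le n}$ we have $\int\|a_x\xi\|^2\dd x\le n\|\xi\|^2$ and $\|\int f(z)a_z^*\xi\dd z\|\le\sqrt{n+1}\,\|f\|_2\|\xi\|$. Applying these once or twice gives
\begin{equation}\label{fields}
\Big(\int\|Z_x\xi\|^2\dd x\Big)^{1/2}\lesssim_n\fn Z\|\xi\|,\qquad
\Big(\int\|Z_xZ'_y\xi\|^2\dd x\dd y\Big)^{1/2}\lesssim_n\fn Z\fn{Z'}\|\xi\| .
\end{equation}
A bounded operator $R$ acts in the variable $x$ by $RZ:=(Rp)a+(Rq)a^*$, and $\fn{RZ}\le\|R\|_\op\fn Z$.

Writing $b^*$ for the family $(b_x^*)$, we define
\begin{equation}\label{normal}
G:=(1-\Delta_{\R^6})^{-1}m,\qquad c:=Gb^*,\qquad d:=b-c,\qquad\sigma(t):=\|\phi(t)\|_\infty .
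\end{equation}
The aim of this section is to show that $d$ evolves almost freely.

\begin{theorem}\label{apriori}
For $N\ge N_0$, with $N_0$ as in Lemma \ref{decay}, and all $t\ge0$,
\begin{equation}\label{dest}
\fn b+\fn d\lesssim1,\qquad\fn{\partial_t(e^{-it\Delta}d)}\lesssim\sigma(t).
\end{equation}
Moreover, for $\xi\in\F_{\le n}$ and almost every $x$,
\begin{equation}\label{cest}
\|c_x\xi\|\lesssim_n\sigma(t)\|\xi\| .
\end{equation}
\end{theorem}

The proof uses one lemma on the mean field and one on the kernel $G$.

\begin{lemma}\label{decay}
There is $N_0\lesssim1$ such that, for $N\ge N_0$,
\[
\int_0^\infty\sigma(t)\dd t+\sup_{t\ge0}\big(\sigma(t)+\|\partial_t\phi(t)\|_2\big)\lesssim1 .
\]
In particular $\sigma^2\lesssim\sigma$ and $\|\sigma\|_{L^2(0,\infty)}\lesssim1$.
\end{lemma}

For radially decreasing $v\in C_c^1$ and smooth enough data, this follows from the Hartree estimates in \cite[Proposition 3.3, Corollary 3.4]{GM}, which both \cite{Kuz} and \cite{NN} quote. The Appendix proves it under our weaker hypotheses. For $N<N_0$ the bound \eqref{mainest} is trivial, since its left side is at most $2$. We therefore assume $N\ge N_0$ in Sections 3--5.

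\begin{lemma}\label{kernel}
The kernel $G$ is symmetric, and
\[
\|G\|_\HS+\|\partial_tG\|_\HS+\|G(x,y)\|_{L^\infty_xL^2_y}\lesssim\sigma,\qquad\|\theta(x,y)G(x,y)\|_{L^2(\R^6)}\lesssim N^\beta\sigma .
\]
\end{lemma}

\noindent\textit{Proof.} Symmetry is inherited from $m$. Let $\gamma_\tau$ be the kernel of $e^{\tau\Delta}$ on $\R^3$. Since $(1-\Delta)^{-1}=\int_0^\infty e^{-\tau}e^{\tau\Delta}\dd\tau$,
\[
G(y+z,y)=-\int_0^\infty\!\!\int e^{-\tau}\gamma_\tau(x')\gamma_\tau(y')\,v_N(z-x'+y')\,\phi(y+z-x')\phi(y-y')\dd x'\dd y'\dd\tau .
\]
Minkowski's inequality gives, for $r=2,\infty$,
\[
\|G(y+z,y)\|_{L^r_y}\le\omega(z)\,\sigma\|\phi\|_r,\qquad\|\partial_tG(y+z,y)\|_{L^2_y}\le2\omega(z)\,\sigma\|\partial_t\phi\|_2,
\]
where
\[
\omega:=\Gamma*v_N,\qquad\Gamma(z):=\int_0^\infty e^{-\tau}\gamma_{2\tau}(z)\dd\tau=\frac{e^{-|z|/\sqrt2}}{8\pi|z|}.
\]
The first claim follows from $\|\omega\|_2\le\|\Gamma\|_2\|v\|_1$, conservation of mass and Lemma \ref{decay}. The second follows from $\|v_N\|_1=\|v\|_1$ and $\|\omega\|_\infty\le N^\beta\big\||\cdot|^{-1}*v\big\|_\infty\lesssim N^\beta$.\hfill$\Box$

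\medskip
\noindent\textit{Proof of Theorem \ref{apriori}.} Computing $[a_x,\mathcal H_2]$ and taking adjoints, we find
\begin{equation}\label{heis}
i\partial_tb=(-\Delta+Q)b-mb^*,\qquad i\partial_tb^*=(\Delta-\bar Q)b^*+\bar mb .
\end{equation}
Thus $b=ua+wa^*$ and $b^*=\bar wa+\bar ua^*$, where
\[
u(t)=e^{it\Delta}-i\int_0^te^{i(t-s)\Delta}(Qu-m\bar w)(s)\dd s,\qquad w(t)=-i\int_0^te^{i(t-s)\Delta}(Qw-m\bar u)(s)\dd s .
\]
By Young's inequality $\|Q\|_\op+\|m\|_\op\le3\|v\|_1\sigma^2$. This is integrable in time, so Gronwall's lemma gives $\|u\|_\op+\|w\|_\op\lesssim1$. For each fixed $N$, $w$ is Hilbert--Schmidt because $m$ is, so $b$ is a field. For any Hilbert--Schmidt $R$ and $\xi\in\F_{\le n}$, the bounds on $u$ and $w$ yield
\begin{equation}\label{smear}
\fn{Rb}+\fn{Rb^*}\lesssim\|R\|_\HS,\qquad\|(Rb^*)_x\xi\|\lesssim_n\|R(x,\cdot)\|_2\|\xi\| .
\end{equation}
With $R=G$ this proves \eqref{cest} and $\fn c\lesssim\sigma$.

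As an operator identity, the definition of $G$ says $\Delta G+G\Delta=G-m$. Hence the second equation in \eqref{heis} gives
\[
(i\partial_t+\Delta)c=-mb^*+(i\partial_tG+G-G\bar Q)b^*+G\bar mb .
\]
Subtract this from the first equation in \eqref{heis}. The singular term $mb^*$ cancels, leaving
\begin{equation}\label{deq}
\boxed{\ (i\partial_t+\Delta)d=Qd+(QG+G\bar Q-G-i\partial_tG)b^*-G\bar mb.\ }
\end{equation}
Here $i\partial_t+\Delta$ stands for $e^{it\Delta}\,i\partial_t\,e^{-it\Delta}$, with strong derivatives. The product rule applies because $G\in C^1_tH^2(\R^6)$ for fixed $N$.

Let $\tilde d:=e^{-it\Delta}d$. By \eqref{deq}, \eqref{smear} and Lemma \ref{kernel},
\[
\fn{\partial_t\tilde d}\lesssim\sigma^2\fn{\tilde d}+\sigma,\qquad\fn{\tilde d(0)}=1+\|G(0)\|_\HS\lesssim1 .
\]
Gronwall's lemma gives $\fn d=\fn{\tilde d}\lesssim1$, and then $\fn{\partial_t\tilde d}\lesssim\sigma$. Finally $\fn b\le\fn c+\fn d\lesssim1$.\hfill$\Box$

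\head{4. The regular and the singular part of $X$}

The $b_x$ satisfy the canonical commutation relations, so $[b_x,c_y]=G(x,y)$. Therefore
\[
b_xb_y=b_xd_y+b_xc_y=d_xd_y+c_xd_y+c_yb_x+G(x,y).
\]
Accordingly $X=\Xs+\Xr$, where
\[
\Xs\xi:=(2N)^{-1/2}\,\theta\,d_xd_y\xi,\qquad\Xr\xi:=(2N)^{-1/2}\,\theta\,\big(c_xd_y+c_yb_x+G(x,y)\big)\xi,
\]
and $\theta$ acts by multiplication. The regular part is small at each time. The singular part is small only after integration in time.

\begin{theorem}\label{smooth}
For every fixed $\xi\in\F_{\le n}$ and all $t\geq0$,
\begin{gather}
\|Y(t)\xi\|\lesssim_n\sigma(t)\|\xi\|,\qquad\|\Xr(t)\xi\|\lesssim_n\kappa\,\sigma(t)\|\xi\|,\qquad\|\Xs(t)\xi\|\lesssim_nN^{\beta/2}\kappa\|\xi\|,\label{fixed}\\
\Big(\int_0^\infty\|\Xs(t)\xi\|^2\dd t\Big)^{1/2}\lesssim_nN^{-\beta/2}\kappa\|\xi\|.\label{average}
\end{gather}
\end{theorem}

The gain in \eqref{average} comes from the following case of Kato's inequality \cite{Kato}.

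\begin{lemma}\label{kato}
For $f\in L^2(\R^6;\F)$ we have $\int_\R\|\theta e^{it\Delta_{\R^6}}f\|^2\dd t\lesssim N^\beta\|f\|^2$.
\end{lemma}

\noindent\textit{Proof.} Expanding in a basis of $\F$, we may take $f$ scalar. With $z=x-y$ and $z'=x+y$ we have $\Delta_{\R^6}=2\Delta_z+2\Delta_{z'}$. The evolution in $z'$ is unitary and commutes with $\theta$. Unitarity and the $L^1\to L^\infty$ estimate for $e^{2it\Delta_z}$ therefore give
\[
\|\theta e^{it\Delta_{\R^6}}\theta\|_\op\lesssim\min\big(\|v_N\|_\infty,\ \|v_N\|_1|t|^{-3/2}\big)\lesssim\min\big(N^{3\beta},|t|^{-3/2}\big).
\]
The integral of the right side over $\R$ is $6N^\beta$. If $Sf:=\theta e^{it\Delta_{\R^6}}f$, then $SS^*$ is convolution in time with $\theta e^{it\Delta_{\R^6}}\theta$. Young's inequality gives $\|S\|^2=\|SS^*\|\lesssim N^\beta$.\hfill$\Box$

\medskip
\noindent\textit{Proof of Theorem \ref{smooth}.} We use \eqref{fields} and \eqref{dest} throughout. First,
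\[
\|Y\xi\|^2=2\int(v_N*|\phi|^2)(x)\|b_x\xi\|^2\dd x\lesssim_n\sigma^2\|\xi\|^2 .
\]
Next, applying \eqref{cest} to $d_y\xi\in\F_{\le n+1}$,
\[
\int v_N(x-y)\|c_xd_y\xi\|^2\dd x\dd y\lesssim_n\sigma^2\|v\|_1\int\|d_y\xi\|^2\dd y\lesssim_n\sigma^2\|\xi\|^2 .
\]
The same bound holds for $c_yb_x$. Together with the last estimate of Lemma \ref{kernel}, this proves the bound on $\Xr$. The fixed-time bound on $\Xs$ follows from $N^{-1/2}\|\theta\|_\infty\lesssim N^{(3\beta-1)/2}=N^{\beta/2}\kappa$.

For \eqref{average}, put $f(t,x,y):=\tilde d_x(t)\tilde d_y(t)\xi$, so that $d_xd_y\xi=e^{it\Delta_{\R^6}}f(t)$. We have $\|f(0)\|\lesssim_n\|\xi\|$ and, by the product rule, $\|f'(s)\|\lesssim_n\sigma(s)\|\xi\|$. Moreover
\[
\|\theta e^{it\Delta_{\R^6}}f(t)\|\le\|\theta e^{it\Delta_{\R^6}}f(0)\|+\int_0^\infty\|\theta e^{it\Delta_{\R^6}}f'(s)\|\dd s .
\]
By Minkowski's inequality and Lemma \ref{kato}, the $L^2(\mathrm dt)$ norm of the right side is $\lesssim_nN^{\beta/2}(1+\|\sigma\|_{L^1})\|\xi\|$. Since $N^{-1/2}N^{\beta/2}=N^{-\beta/2}\kappa$, this proves \eqref{average}.\hfill$\Box$

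\medskip
Adding the two parts, we obtain for $\xi\in\F_{\le n}$
\begin{equation}\label{Xest}
\sup_{t\ge0}\|X(t)\xi\|\lesssim_nN^{\beta/2}\kappa\|\xi\|,\qquad\Big(\int_0^\infty\|X(t)\xi\|^2\dd t\Big)^{1/2}\lesssim_n\kappa\|\xi\| .
\end{equation}
Each of $Y$, $\Xr$, $\Xs$ changes the number of particles by at most two, so its adjoint maps $L^2(\R^6;\F_{\le n})$ into $\F_{\le n+2}$. Pairing with vectors in $\F_{\le n+2}$ shows that the adjoints also satisfy \eqref{fixed}. In the same way, for $F(s)\in L^2(\R^6;\F_{\le n})$, \eqref{average} gives
\begin{equation}\label{dual}
\Big\|\int_0^t\Xs(s)^*F(s)\dd s\Big\|\lesssim_nN^{-\beta/2}\kappa\Big(\int_0^t\|F(s)\|^2\dd s\Big)^{1/2}.
\end{equation}

\noindent\textbf{Remark.} One may include the vacuum expectation of the error operator in the phase, as is implicit in \cite{Kuz}. By parity this expectation is $\langle0|\W\vac=\|X\vac\|^2$. By \eqref{Xest}, including it changes $N\chi(t)$ by $O(\kappa^2)$ uniformly in $t$. Theorem \ref{main} is therefore the same statement under either convention.

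\head{5. Iterating Duhamel's formula}

Define
\[
\xi_0(t):=\vac,\qquad\xi_{j+1}(t):=-i\int_0^t\W(s)\xi_j(s)\dd s .
\]
By \eqref{factor}, $\xi_j(t)\in\F_{\le4j}$, so the estimates of Section 4 apply to each iterate. In this section all $L^p$ norms are taken in time over $[0,T]$, where $T:=1/\kappa$.

\begin{theorem}\label{iterate}
For every $j\ge0$,
\begin{gather}
M_j:=\|\xi_j\|_{L^\infty}+\kappa^{-1}\|X\xi_j\|_{L^2}\lesssim_j\kappa^{j/2},\label{Mj}\\
\|\xi_{j+1}\|_{L^\infty}\lesssim_j\kappa^{1+j/2},\qquad\|\W\xi_j\|_{L^1}\lesssim_jN^{\beta/2}\kappa^{(j+1)/2}.\label{cons}
\end{gather}
\end{theorem}

\noindent\textit{Proof.} By \eqref{Xest}, $M_0\lesssim1$. For the inductive step, use \eqref{factor} to write
\[
\W\xi_j=(\Xs)^*F+g,\qquad F:=(X+Y)\xi_j,\qquad g:=(\Xr)^*F+Y^*X\xi_j .
\]
From \eqref{fixed}, $\|\sigma\|_{L^2}\lesssim1$ and the Cauchy--Schwarz inequality in time we get
\begin{equation}\label{Fg}
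\|F\|_{L^2}\lesssim_jM_j,\qquad\|g\|_{L^1}\lesssim_j\kappa M_j,\qquad\|\W\xi_j\|_{L^1}\lesssim_j\sqrt T\,N^{\beta/2}\kappa M_j .
\end{equation}
We have $i\xi_{j+1}=\eta+\zeta$, where $\eta(t):=\int_0^t(\Xs)^*F\dd s$ and $\zeta(t):=\int_0^tg\dd s$.

For $\eta$ we use \eqref{dual} and then the first bound in \eqref{Xest}. The factors $N^{\pm\beta/2}$ cancel:
\[
\|\eta\|_{L^\infty}\lesssim_jN^{-\beta/2}\kappa M_j,\qquad\|X\eta\|_{L^2}\lesssim_j\sqrt T\,N^{\beta/2}\kappa\|\eta\|_{L^\infty}\lesssim_j\sqrt T\,\kappa^2M_j .
\]
For $\zeta$ we use Minkowski's inequality and the second bound in \eqref{Xest}:
\[
\|\zeta\|_{L^\infty}\lesssim_j\kappa M_j,\qquad\|X\zeta\|_{L^2}\le\int_0^T\|X(\cdot)g(s)\|_{L^2}\dd s\lesssim_j\kappa^2M_j .
\]
Hence $\|\xi_{j+1}\|_{L^\infty}\lesssim_j\kappa M_j$ and $M_{j+1}\lesssim_j\sqrt T\,\kappa M_j=\kappa^{1/2}M_j$. The second inequality proves \eqref{Mj} by induction. The first, together with \eqref{Fg}, then gives \eqref{cons}.\hfill$\Box$

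\medskip
\noindent\textit{Proof of Theorem \ref{main}.} Fix an integer $J$ with $J\ge1/(1-2\beta)$ for all $\beta\in I$. Then $N^{\beta/2}\kappa^{(J-1)/2}\le1$. The sum $\Sigma:=\xi_0+\dots+\xi_J$ satisfies $\Sigma(0)=\vac$ and $i\partial_t\Sigma=\W(\Sigma-\xi_J)$. By \eqref{reduce},
\[
\partial_t(\V^*\Sigma)=i\V^*\W\xi_J .
\]
Since $\V$ is unitary, $\|\V\vac-\Sigma\|\le\|\W\xi_J\|_{L^1}$ on $[0,T]$. On this interval \eqref{cons} gives
\[
\big\|\V\vac-\vac\big\|\le\sum_{j=1}^J\|\xi_j\|_{L^\infty}+\|\W\xi_J\|_{L^1}\lesssim\kappa+N^{\beta/2}\kappa^{(J+1)/2}\le2\kappa .
\]
By \eqref{reduce} this is \eqref{mainest}. For $t\ge1/\kappa$, the distance between the two unit vectors is at most $2\le2t\kappa$.\hfill$\Box$

\head{Appendix. Proof of Lemma \ref{decay}}

For each $N$, equation \eqref{hartree} has a global solution in $C_tH^2\cap C^1_tL^2$ with conserved mass \cite{Caz}. We compare it with the solution of
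\[
(i\partial_t+\Delta)\varphi=\lambda|\varphi|^2\varphi,\qquad\varphi(0)=\phi_0,\qquad\lambda:=\textstyle\int v\ge0 .
\]
We quote the scattering theorem for this equation (\cite{GV85}; in the form used here, \cite[Sections 3.5--3.6]{Tao}): $\varphi$ is global, remains in $H^2$, and $\|\varphi\|_{L^2(\R;W^{1,6})}\le C(\lambda,\|\phi_0\|_{H^1})$. Put $\sigma_*(t):=\|\varphi(t)\|_\infty$. Since $W^{1,6}(\R^3)\subset L^\infty(\R^3)$, we have $\Lambda:=\|\sigma_*\|_{L^2(0,\infty)}\lesssim1$. Suppose that, for some finite $T$,
\begin{equation}\label{boot}
\|\sigma\|_{L^2(0,T)}\le\Lambda+1 .
\end{equation}

\textbf{Step 1.} \emph{The bounds of the lemma hold on $[0,T]$, with constants independent of $T$.} Write $P(\phi):=(v_N*|\phi|^2)\phi$. Young's inequality and the product estimate $\|fg\|_{H^2}\lesssim\|f\|_\infty\|g\|_{H^2}+\|g\|_\infty\|f\|_{H^2}$ give
\[
\|P(\phi)\|_{H^2}\lesssim\sigma^2\|\phi\|_{H^2},\qquad\|P(\phi)\|_1\lesssim\sigma .
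\]
By \eqref{boot} and Gronwall's lemma, $\|\phi\|_{H^2}\lesssim1$ on $[0,T]$. Hence $\sigma+\|\partial_t\phi\|_2\lesssim1$ there.

We now split Duhamel's formula in the usual way (cf.\ \cite{GM}), using $H^2\subset L^\infty$ for $t-s\le\ell$ and the dispersive estimate for $t-s>\ell$:
\[
\sigma(t)\lesssim(1+t)^{-3/2}+\int_0^t\big\{\mathbf 1_{t-s\le\ell}\,\sigma(s)^2+\mathbf 1_{t-s>\ell}\,(t-s)^{-3/2}\sigma(s)\big\}\dd s .
\]
Integration in $t$ gives $\|\sigma\|_{L^1(0,T)}\lesssim1+\ell+\ell^{-1/2}\|\sigma\|_{L^1(0,T)}$. A large fixed $\ell$ yields $\|\sigma\|_{L^1(0,T)}\lesssim1$. The same argument applied to $\varphi$ shows that $\sup_t\|\varphi\|_{H^2}+\|\sigma_*\|_{L^1(0,\infty)}\lesssim1$.

\textbf{Step 2.} \emph{For large $N$, the bound \eqref{boot} improves.} Let $r_N:=\int v(z)\min(1,N^{-\beta}|z|)\dd z$. By dominated convergence $r_N\to0$, uniformly for $\beta\in I$. From $\|f(\cdot-z)-f\|_2\le2\min(1,|z|)\|f\|_{H^1}$ with $f=|\varphi|^2$ we get $\big\|v_N*|\varphi|^2-\lambda|\varphi|^2\big\|_2\lesssim r_N\sigma_*$. Adding and subtracting $P(\varphi)$, we find
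\[
\big\|P(\phi)-\lambda|\varphi|^2\varphi\big\|_2\lesssim(\sigma^2+\sigma_*^2)\|\phi-\varphi\|_2+r_N\sigma_*^2 .
\]
Gronwall's lemma gives $\|\phi-\varphi\|_2\lesssim r_N$ on $[0,T]$. By Step 1 and the inequality $\|f\|_\infty\lesssim\|f\|_2^{1/4}\|f\|_{H^2}^{3/4}$,
\[
\int_0^T\|\phi-\varphi\|_\infty^2\dd t\lesssim r_N^{1/4}\int_0^T(\sigma+\sigma_*)\dd t\lesssim r_N^{1/4}.
\]
Choose $N_0$, independently of $T$, so that the left side is at most $1/4$ for $N\ge N_0$. Then \eqref{boot} implies $\|\sigma\|_{L^2(0,T)}\le\Lambda+1/2$. By continuity in $T$, \eqref{boot} holds for every $T$, and Step 1 proves the lemma.\hfill$\Box$

\end{document}
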